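\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}

\newcommand{\uqp}{{\sf u}_q^+({\cal G})}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\pf}{\noindent{\bf Proof}: }
\newcommand{\epf}{\hfill$\square$\vskip3mm}

\title{Half-quantum groups, basic Hopf algebras and strictly wild representation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a finite dimensional basic Hopf algebra over an algebraically closed field of characteristic zero. We show that if $H$ is wild then it is strictly wild, unless its blocks lie in an explicit list made of two infinite families and one algebra of dimension $128$. The algebras in the list are wild and not strictly wild. Moreover, over any field containing a root of unity $q$ of order $n\geq 5$, the half-quantum group $\uqp$ of type ${\bf A}$, ${\bf D}$ or ${\bf E}$ is strictly wild for ${\cal G}\neq sl_2$.
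\end{abstract}

\section{Introduction}

Let ${\cal G}$ be a simple Lie algebra of type ${\bf A}$, ${\bf D}$ or ${\bf E}$ and let $q$ have order $n\geq5$. Cibils \cite{ci} presented $\uqp$ by a Cayley graph with relations, and proved that it is wild when ${\cal G}\neq sl_2$. Gordon \cite{go} and Feldvoss and Witherspoon \cite{fw} treated the other Dynkin types at roots of unity of odd order. The paper \cite{fw} also proves that the entire small quantum group is wild in rank at least two. For its blocks see \cite{ku}, and for an extension of the method to finite tensor categories see \cite{bepw}. A half-quantum group is {\em basic}, that is, its simple modules are one-dimensional. In characteristic zero, the basic Hopf algebras of finite representation type were classified by Liu and Li \cite{ll}, and the graded tame ones by Huang and Liu \cite{hl}; see also \cite{yl}.

An algebra is {\em strictly wild} if the finite dimensional modules over any finitely generated algebra form a full exact subcategory of its module category. Every finite dimensional algebra is then the endomorphism algebra of one of its modules. This is stronger than wildness: a local algebra is never strictly wild. The proofs quoted above do not give full embeddings. Those of \cite{ci} pass through the separated quiver or through a local sub-algebra, and those using support varieties proceed by excluding tameness.

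We prove that the wild half-quantum groups are strictly wild (Theorem \ref{half}), and we decide strict wildness for every finite dimensional basic Hopf algebra in characteristic zero (Theorem \ref{main}). To describe the answer, let $\zeta$ be a root of unity of order $n$ and let $\Lambda(n,e,b)$ be the algebra generated by $K,x,y$ with relations
$$K^n=1,\quad KxK^{-1}=\zeta x,\quad KyK^{-1}=\zeta^by,\quad xy=yx,\quad x^e=y^e=0.$$
Call it {\em exceptional} if $e\geq3$, $e$ divides $n$, and one of the following holds:
$$\mbox{(a) } b=-1;\qquad \mbox{(b) } e=3,\ b=2;\qquad \mbox{(c) } n=8,\ e=4,\ b=3.$$
A wild basic Hopf algebra fails to be strictly wild exactly when its blocks are exceptional. Each exceptional algebra is itself a Hopf algebra: with $g=K^{n/e}$, $E_1=x$ and $E_2=yg$, put $\Delta K=K\otimes K$ and $\Delta E_i=g\otimes E_i+E_i\otimes1$. For $n=e$ odd, case (a) is the graded version of ${\sf u}_q(sl_2)$, in which $E$ and $F$ commute.

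The full embeddings are built on the Cayley graph. Two of the constructions use familiar ideas. Zigzag cycles with distinct vertices were used by Hiramae and Kozakai \cite{hk} to prove $\tau$-tilting infiniteness of group algebras, and embedding a quiver through extensions of orthogonal bricks is Ringel's simplification \cite{ri}. Strict wildness has also been studied for Schur algebras \cite{aw}, and for wild problems with few bricks see \cite{bd}.

In the last section we show that the exceptional algebras are not strictly wild. Case (a) is explained by a central element. Cases (b) and (c) lie deeper, and we deduce them from the Cohen--Macaulay tameness of the curve singularities $x^3+y^6$ and $x^4+y^4$. We do not treat non-basic Hopf algebras, and in positive characteristic we only treat half-quantum groups.

\section{Cayley graphs and graded modules}

Unless stated otherwise, $k$ is algebraically closed of characteristic zero and modules are finite dimensional. Let $H$ be a finite dimensional basic Hopf algebra over $k$, and let $G$ be the group of its one-dimensional modules. Let $S$ be the family in which each $s\in G$ occurs $\dim\Ext^1_H(k,s)$ times. We call $d=|S|$ the {\em rank} of $H$.

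Tensoring on either side with an element of $G$ is an auto-equivalence of the module category. Hence $S$ is stable under conjugation, and the quiver of $H$ is the Cayley graph with arrows $g\to gs$ for $s\in S$, see \cite{cr,gs}. There are no loops, since $H^*$ has no non-zero primitive elements.

The blocks of $H$ correspond to the cosets of $\langle S\rangle$. They are permuted transitively by tensoring, so they are isomorphic. The modules over the principal block are closed under tensor products and duals, so this block is a quotient Hopf algebra, again of rank $d$. We may therefore replace $H$ by its principal block, and {\em we assume that $S$ generates $G$}.

\begin{pro}\label{nonab}
If $G$ is not abelian then $d\geq3$. If moreover $d=3$, there is a morphism $G\to\{\pm1\}$ sending each member of $S$ to $-1$.
\end{pro}
\pf Choose $a,b\in S$ which do not commute. Then $a$, $b$ and $aba^{-1}$ are three distinct members of $S$. If $d=3$, each of them acts on $S$ by conjugation as a transposition, and we take the sign of this action.
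\epf

When $G$ is abelian we write it additively, and $S=(a_1,\dots,a_d)$. The dual $H^*$ is a pointed Hopf algebra with group $G$. By the theorems of Angiono \cite{an} and Angiono and Garc\'\i a Iglesias \cite[Theorem 1.1]{ag}, every finite dimensional pointed Hopf algebra with abelian group is a cocycle deformation of the bosonization of a Nichols algebra of diagonal type. A cocycle deformation does not change the coalgebra, so dualizing gives the following.

\begin{thm}[\cite{an,ag}]
Let $G$ be abelian. There are characters $\chi_1,\dots,\chi_d$ of $G$ such that $H\cong\B\#k^G$ as algebras, where $\B$ is the Nichols algebra of the space $V$ with basis $x_1,\dots,x_d$ and braiding
$$x_i\otimes x_j\mapsto q_{ij}\,x_j\otimes x_i,\qquad q_{ij}=\chi_i(a_j).$$
Thus $H$-modules are the $G$-graded $\B$-modules, with $x_i$ of degree $a_i$.
\end{thm}

We recall some standard properties of the finite dimensional algebra $\B$, see \cite{as}. Its quadratic part $\B_2$ is the direct sum of the spaces $kx_i^2$ and $kx_ix_j+kx_jx_i$ for $i<j$.
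\begin{itemize}
\item[(N1)] We have $q_{ii}\neq1$. If $q_{ii}=-1$ then $x_i^2=0$. Otherwise $x_i^2\neq0$, and $2a_i\neq0$ since $\chi_i(2a_i)\neq1$.
\item[(N2)] For $i\neq j$, the space $kx_ix_j+kx_jx_i$ has dimension $1$ if $q_{ij}q_{ji}=1$, and $2$ otherwise.
\item[(N3)] If $i\neq j$ and $q_{ij}q_{ji}\neq1$, then $a_i+a_j\neq0$.
\end{itemize}
For (N3), the braided commutator of $x_i$ and $x_j$ is one of Kharchenko's PBW generators \cite{kh}. In characteristic zero it has finite height only if $q_{ii}q_{ij}q_{ji}q_{jj}\neq1$, and this scalar is $(\chi_i\chi_j)(a_i+a_j)$.

We say that $V$ is {\em commuting} if $q_{ij}q_{ji}=1$ for all $i\neq j$. In this case, evaluating $\prod\chi_i^{m_i}$ at $\sum m_ia_i$ gives
\begin{equation}\label{quad}
\sum_i m_ia_i=0\quad\Longrightarrow\quad\prod_i q_{ii}^{m_i^2}=1 .
\end{equation}

Suppose that $V$ is commuting and $d=2$, and let $e_i$ be the order of $q_{ii}$. Then $\B$ is defined by the relations $x_1^{e_1}=x_2^{e_2}=0$ and $x_1x_2=q_{12}x_2x_1$. On a graded module put $x=x_1$, and let $y$ act in degree $g$ as $\chi_2(g)^{-1}x_2$. Then $xy=yx$. Writing $a=a_1$ and $b=a_2$, we obtain
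\begin{equation}\label{comm}
H\cong k[x,y]/(x^{e_1},y^{e_2})\,\#\,k^G,\qquad \deg x=a,\quad\deg y=b.
\end{equation}
Here $e_1$ divides the order of $a$, and $e_2$ divides the order of $b$. If $G=\Z/n\Z$, $a=1$ and $e_1=e_2=e$, this algebra is $\Lambda(n,e,b)$.

\section{Representation type}

Let $\Sigma=k\langle\sigma,\tau\rangle$ be the free algebra. Precisely, an algebra $\Lambda$ is strictly wild if there is a $\Lambda$-$\Sigma$-bimodule $X$, free of finite rank over $\Sigma$, such that $X\otimes_\Sigma-$ is fully faithful on finite dimensional modules. An exact fully faithful functor is injective on $\Ext^1$, and
\begin{equation}\label{euler}
\dim\Ext^1_\Sigma(U,U')=\dim\Hom_\Sigma(U,U')+\dim U\cdot\dim U' .
\end{equation}
In particular the images of all simple $\Sigma$-modules lie in one block. So $\Lambda$ is strictly wild if and only if one of its blocks is.

\begin{thm}\label{main}
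Let $H$ be a finite dimensional basic Hopf algebra of rank $d$ over an algebraically closed field of characteristic zero.
\begin{enumerate}
\item If $d\leq1$, then $H$ has finite representation type.
\item If $d=2$ and $q_{11}=q_{22}=-1$, then $H$ is tame.
\item If the blocks of $H$ are exceptional, then $H$ is wild and not strictly wild.
\item In every other case $H$ is strictly wild.
\end{enumerate}
\end{thm}

The first two statements are essentially known \cite{ll,hl}. In the first case $H$ is a Nakayama algebra. In the second, $x_1^2=x_2^2=0$, so $H$ is special biserial and is not wild by \cite{ww}. Its separated quiver is a union of cycles, so its type is not finite. We prove the fourth statement in this section and the third in the next.

Call a connected quiver without oriented cycles {\em wild} if its graph is neither Dynkin nor extended Dynkin. Its path algebra is then strictly wild, over any field \cite{br,ri}. So $H$ is strictly wild as soon as the representations of a wild quiver embed fully and exactly into $H$-modules. For instance, let $X$ and $Y$ be disjoint subsets of $G$. The arrows from $X$ to $Y$ form a quiver $Q(X,Y)$ whose path algebra is a quotient of $H$. Hence {\em $H$ is strictly wild if some $Q(X,Y)$ has a wild component}.

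The next criterion uses paths of length two, and holds over any field.

\begin{pro}\label{two}
Let $G$ be abelian and $H=\B\#k^G$, with all $a_i\neq0$. Let $W_g$ be the component of $\B_2$ of degree $g\in G$, and let $m_g=\dim W_g$. If $\sum_{g\neq0}m_g^2\geq5$, then $H$ is strictly wild.
\end{pro}
\pf Let $\Gamma$ be the quiver with one source and $m_g$ arrows to a sink $g$, for each $g\neq0$ with $m_g>0$. Its Tits form takes the negative value $4-\sum_{g\neq0} m_g^2$ at the vector $(2,(m_g))$, so $\Gamma$ is wild. A representation of $\Gamma$ is a family of maps $\phi_g:W_g\otimes U\to U_g$. Associate to it the graded space
$$U\ \oplus\ (V\otimes U)\ \oplus\ \bigoplus_{g\neq0}U_g,$$
with $U$ in degree $0$ and $U_g$ in degree $g$. Let $v\in V$ act by zero on the $U_g$, and by
$$v\cdot u=v\otimes u,\qquad v\cdot(v'\otimes u)=\phi(vv'\otimes u),$$
where $\phi$ is $\phi_g$ on $W_g\otimes U$ and zero on $W_0\otimes U$. This defines an exact faithful functor to graded $\B$-modules.

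The component of degree $0$ is exactly $U$, so every morphism between two such modules maps $U$ into $U'$. If all $\phi_g$ are onto, then $U$ generates the module, and the morphism comes from a morphism of representations. It remains to see that the $\phi_g$ are onto for the representations in the image of a full exact embedding of $\Sigma$-modules. If not, one of these has a simple projective summand. By fullness this summand is the image of a $\Sigma$-module, and so it has self-extensions by (\ref{euler}). This is absurd.
\epf

Let now ${\cal G}$ be any simple Lie algebra, with $t\times t$ symmetrized Cartan matrix $(d_ia_{ij})$ and $\min d_i=1$. Let $q$ have order $n$, with $q^{2d_i}\neq1$ for all $i$. We write $\uqp$ for the bosonization of the Nichols algebra with $q_{ij}=q^{d_ia_{ij}}$ by the group $\langle K_1,\dots,K_t\rangle=(\Z/n\Z)^t$. The algebra considered in \cite{ci} maps onto this one, so the next result applies to it.

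\begin{thm}\label{half}
Over any field containing $q$, the algebra $\uqp$ is strictly wild for $t\geq2$, except possibly when $n=4$ and ${\cal G}$ has type ${\bf A}_2$ or ${\bf G}_2$.
\end{thm}
\pf Here $G$ is the character group of $(\Z/n\Z)^t$, and $a_i\neq0$ since $q_{ii}\neq1$. Statements (N1) and (N2) then hold in any characteristic. For an edge $\{i,j\}$ of the Dynkin diagram,
$$q_{ij}q_{ji}=q^{-2\max(d_i,d_j)}\neq1,\qquad (\chi_i\chi_j)(a_i+a_j)=q^{2\min(d_i,d_j)}\neq1.$$
So each edge gives a two-dimensional summand of $\B_2$ of non-zero degree, and
$$\sum_{g\neq0}m_g^2\ \geq\ 4(t-1)+\#\{i\mid q_{ii}\neq-1\}.$$
Proposition \ref{two} applies unless $t=2$ and $q_{11}=q_{22}=-1$. This forces $n=4$ and type ${\bf A}_2$ or ${\bf G}_2$.
\epf

The two cases left aside are special biserial, as in Theorem \ref{main}(2). We return to an arbitrary $H$ in characteristic zero.

\begin{pro}\label{three}
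If $d\geq3$, then $H$ is strictly wild.
\end{pro}
\pf A quiver with more arrows than vertices has a component with the same property, and that component is wild. Suppose $d\geq4$. Choose $X\subset G$ uniformly at random and let $Y$ be its complement. As there are no loops, the expected number of arrows of $Q(X,Y)$ is $d|G|/4\geq|G|$. The choice $X=\emptyset$ gives no arrows, so some other choice gives more than $|G|$.

If $d=3$ and $G$ is not abelian, let $X$ be the kernel of the morphism in Proposition \ref{nonab} and $Y$ its complement. Then $Q(X,Y)$ has $3|G|/2$ arrows.

Let $d=3$ and let $G$ be abelian. If two of the $a_i$ coincide, then $Q(\{0\},\{a_1,a_2,a_3\})$ has three arrows, two of them parallel, and is wild. So assume that the $a_i$ are distinct. Then at most one of the sums $a_i+a_j$ with $i<j$ is zero. If $V$ is not commuting, say $q_{12}q_{21}\neq1$, then $x_1x_2$ and $x_2x_1$ are independent and have the same non-zero degree, by (N2) and (N3). One of $x_1x_3$, $x_2x_3$ also has non-zero degree, so Proposition \ref{two} applies.

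Let $V$ be commuting. A basis of $\B_2$ is formed by the $x_ix_j$ with $i<j$ and the $x_i^2$ with $q_{ii}\neq-1$. By Proposition \ref{two} we are done if five of these have non-zero degree. This is so if no $q_{ii}$ is $-1$. It is also so if one $a_i$ is the sum of the other two. Indeed (\ref{quad}) then gives $q_{11}q_{22}q_{33}=1$, so $q_{ii}q_{jj}\neq1$ for $i\neq j$. Hence at most one $q_{ii}$ is $-1$, and by (\ref{quad}) no sum $a_i+a_j$ with $i\neq j$ is zero.

In the remaining case we may assume that $q_{11}=-1$ and that no $a_i$ is the sum of the other two. If $2a_1=a_j$ with $j\neq1$, then (\ref{quad}) gives $q_{jj}=q_{11}^{-4}=1$, which is false. Therefore
$$X=\{a_1,a_2,a_3\}\quad\mbox{and}\quad Y=\{a_1+a_2,\ a_1+a_3,\ a_2+a_3,\ 2a_1\}$$
are disjoint. The quiver $Q(X,Y)$ is connected, and it contains a hexagon and the further arrow $a_1\to2a_1$. So it is wild.
\epf

In rank two we need two constructions for the algebras (\ref{comm}). Write $G=\Z^2/L$, where $(1,0)$ and $(0,1)$ map to $a$ and $b$.

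\begin{pro}\label{stair}
Let $H$ be as in {\rm(\ref{comm})}. Suppose that $ia=jb$ for positive integers $i,j$ such that
$$i<(e_1-1)j,\qquad j<(e_2-1)i,\qquad i+j<|G|.$$
Then $H$ is strictly wild.
\end{pro}
\pf The inequalities survive division by a common factor, so we may assume that $(i,-j)$ belongs to a basis of $L$. Define the {\em height} $h(z)=jz_1+iz_2$ on $\Z^2$. It is the determinant of $(i,-j)$ and $z$. Hence $h(L)=|G|\Z$ and $L\cap\ker h=\Z(i,-j)$.

Consider the strip $\Pi=\{z\mid 0\leq h(z)<i+j\}$. It meets each line $z_1-z_2=c$ in exactly one point. The point following $z$ is $z+(1,0)$ if $h(z)<i$, and $z-(0,1)$ otherwise. Thus $\Pi/\Z(i,-j)$ is a cycle with $i+j$ vertices, whose $i$ arrows $x$ and $j$ arrows $y$ run in opposite directions. Since $i+j<|G|$, this cycle injects into $G$. It passes through $0$, $a$ and $b$, and it avoids $a+b$ because $h(1,1)=i+j$.

For $\lambda\in k^*$ let $B_\lambda$ have a basis vector $v_g$ at each vertex $g$ of the cycle. Let the arrows of the cycle act by $1$, except that $yv_0=\lambda v_b$, and let all other arrows act by zero. Then $\Hom(B_\lambda,B_\mu)$ is $k$ for $\lambda=\mu$ and zero otherwise.

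Fix five distinct values $\lambda_1,\dots,\lambda_5$. Let $(\phi_r:U_r\to U_0)_{1\leq r\leq5}$ be a representation of the five subspace quiver, which is wild. Form the space $U_0\oplus\bigoplus_rB_{\lambda_r}\otimes U_r$, with $U_0$ in degree $a+b$ and killed by $x$ and $y$. Keep the actions on the $B_{\lambda_r}$, except that for $u\in U_r$ we replace two zero values by
$$x(v_b\otimes u)=\phi_r(u),\qquad y(v_a\otimes u)=\lambda_r\phi_r(u).$$
Give $U_0$ the height $i+j$. All heights then lie between $0$ and $i+j$, and $x$ and $y$ raise the height by $j$ and $i$ respectively. The first two inequalities give $x^{e_1}=y^{e_2}=0$. The maps $xy$ and $yx$ take values in $U_0$, so they vanish outside degree $0$, and both send $v_0\otimes u$ to $\lambda_r\phi_r(u)$. So we obtain an exact functor to $H$-modules.

A morphism between two such modules is graded. It therefore consists of a map $f_0:U_0\to U_0'$ and a morphism between the quotients by $U_0$ and $U_0'$, which has the form $\bigoplus_r 1\otimes f_r$. It commutes with $x$ and $y$ exactly when $f_0\phi_r=\phi'_rf_r$ for all $r$. Hence the functor is fully faithful.
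\epf

\begin{pro}\label{tree}
Let $H$ be as in {\rm(\ref{comm})}, and not strictly wild.
\begin{enumerate}
\item If $e_1,e_2\geq3$, then $ia=jb$ for a pair $(i,j)$ in
$$\{0\}\times[1,2]\ \cup\ \{1\}\times[-1,3]\ \cup\ \{2\}\times[0,3].$$
\item If $e_2\geq4$, then $ia=jb$ for a pair $(i,j)$ in
$$\{0\}\times[1,3]\ \cup\ \{1\}\times[-1,4]\ \cup\ \{2\}\times[1,4].$$
\end{enumerate}
\end{pro}
\pf Let $\Gamma$ be the wild tree with arrows $1\to0$, $2\to0$, $0\to3$, $0\to4$ and $1\to5$. Place a representation $U$ of $\Gamma$ in $\Z^2$, according to the left diagram in the first case and the right diagram in the second:
$$
\begin{array}{ccccc}
U_5&&&&\\
\uparrow&&&&\\
U_1&\to&U_4&&\\
\uparrow&&\uparrow&&\\
U_1&\to&U_0&\to&U_3\\
&&\uparrow&&\uparrow\\
&&U_2&\to&U_2
\end{array}
\qquad\qquad
\begin{array}{ccccc}
U_5&&&&\\
\uparrow&&&&\\
U_1&\to&U_4&&\\
\uparrow&&\uparrow&&\\
U_1&\to&U_0&&\\
&&\uparrow&&\\
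&&U_0&\to&U_3\\
&&\uparrow&&\uparrow\\
&&U_2&\to&U_2
\end{array}
$$
Here $x$ acts horizontally and $y$ vertically. Each arrow is the map given by the unique path in $\Gamma$, which is the identity for a trivial path. We have $xy=yx$ in both diagrams, $x^3=y^3=0$ on the left, and $x^2=y^4=0$ on the right. Reducing the degrees modulo $L$ gives an exact functor to $H$-modules.

Every arrow of $\Gamma$ occurs in each diagram, and repeated spaces are joined by identity maps. So the functor is fully faithful if the occupied positions are distinct in $G$. As $H$ is not strictly wild, two positions differ by some $(i,-j)\in L$. Up to sign, the possible differences are those listed.
\epf

\begin{pro}\label{ranktwo}
Let $d=2$ and $(q_{11},q_{22})\neq(-1,-1)$. If $H$ is not strictly wild, then it is exceptional.
\end{pro}
\pf The group $G$ is abelian by Proposition \ref{nonab}, and we may assume $q_{22}\neq-1$. If $V$ is not commuting, then $x_1x_2$, $x_2x_1$ and $x_2^2$ are independent and of non-zero degrees, and the first two have the same degree. Proposition \ref{two} excludes this. So $H$ is as in (\ref{comm}), with $e_2\geq3$. By (\ref{quad}),
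\begin{equation}\label{quadtwo}
ia=jb\quad\Longrightarrow\quad q_{11}^{i^2}\,q_{22}^{j^2}=1 .
\end{equation}

{\em Case $e_1=2$, $e_2=3$.} By (\ref{quadtwo}), $L$ is contained in $2\Z\times3\Z$, with index $m=|G|/6$. So $(2m,-3m)\in L$, and Proposition \ref{stair} with $(i,j)=(2m,3m)$ gives a contradiction.

{\em Case $e_1=2$, $e_2\geq4$.} Take a relation $ia=jb$ from Proposition \ref{tree}(2). We have $i\neq0$, since $b$ has order at least $4$.

If $i=1$, then $q_{22}^{j^2}=-1$. This leaves $j=2$ with $e_2=8$, $j=3$ with $e_2\in\{6,18\}$, and $j=4$ with $e_2=32$. Each time $1<j<e_2-1$ and $1+j<e_2\leq|G|$, so Proposition \ref{stair} applies.

If $i=2$, applying $\chi_1$ and $\chi_2$ gives $q_{12}^j=1$ and $q_{22}^j=q_{12}^{-2}$. This excludes $j=1$ and $j=2$. By (\ref{quadtwo}), either $j=3$ and $e_2=9$, or $j=4$ and $4$ divides $e_2$. Proposition \ref{stair} applies unless $|G|=e_2=4$. But then $a=lb$ for some $l$, and (\ref{quadtwo}) gives $l^2\equiv2\pmod4$. So this case is impossible too.

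{\em Case $e_1,e_2\geq3$.} If $a+b=0$, then $G$ is generated by $a$, and $e_1=e_2$ by (\ref{quadtwo}). This is the exceptional case (a).

Assume $a+b\neq0$. Both $a$ and $b$ have order at least $3$, and Proposition \ref{stair} with $(i,j)=(1,1)$ shows that $a\neq b$. Since $a\neq\pm b$, it follows that $|G|\geq5$. The same proposition now excludes $2a=2b$. It also excludes $2a=3b$ when $|G|>5$, and for $|G|=5$ this relation would give $a+b=0$. So Proposition \ref{tree}(1) leaves
$$a=2b,\qquad a=3b\qquad\mbox{or}\qquad b=2a.$$
The same holds with $a$ and $b$ exchanged. Thus, up to exchanging them, either $b=2a$, or both $a=3b$ and $b=3a$.

If $b=2a$, Proposition \ref{stair} with $(i,j)=(2,1)$ forces $e_1=3$. Then $q_{22}=q_{11}^{-4}$ also has order $3$, and we are in case (b).

If $a=3b$ and $b=3a$, then $8a=0$, so $G$ is cyclic of order $8$. Hence $q_{22}=q_{11}^{-9}=q_{11}^{-1}$, and $e_1=e_2\in\{4,8\}$. Proposition \ref{stair} with $(i,j)=(3,1)$ excludes $e_1=8$, and we are in case (c).
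\epf

Propositions \ref{three} and \ref{ranktwo} prove Theorem \ref{main}(4).

\section{The exceptional algebras}

Let $\Lambda=\Lambda(n,e,b)$ be exceptional. Put $G=\Z/n\Z$, $P=k[x,y]$, $I=(x^e,y^e)$ and $R=P/I$, with $\deg x=1$ and $\deg y=b$. The $\Lambda$-modules are the $G$-graded $R$-modules. In this section $\Hom$ and $\Ext$ are taken in categories of $G$-graded modules, and $M(w)_g=M_{g+w}$.

The algebra $R$ is wild since $e\geq3$, see \cite{dr}, and it is a direct summand of $\Lambda$ as an $R$-bimodule. So $\Lambda$ is wild by the result of Bondarenko and Drozd quoted in \cite[Proposition 3.2]{ci}. It remains to show that $\Lambda$ is not strictly wild.

\begin{pro}\label{casea}
In case {\rm(a)}, $\Lambda$ is not strictly wild.
\end{pro}
\pf Suppose that a bimodule $X$ gives a full embedding. The element $xy$ is central and nilpotent. So it acts by zero on $X\otimes_\Sigma U$ for every simple $U$, since this module has only scalar endomorphisms. The action of $xy$ on $X$ is a matrix over $\Sigma$, whose entries thus annihilate all finite dimensional simple modules. Such elements are zero, because the generating pairs of $M_m(k)$ are Zariski dense and no polynomial identity holds in all matrix algebras. Hence $\Lambda/(xy)$ is strictly wild. But this algebra is special biserial, so it is not wild \cite{ww}.
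\epf

For the other two cases put $w=1+b$ and
$$\mbox{(b)}\ \ f_0=x^3,\ \ f=x^3+y^6;\qquad\qquad\mbox{(c)}\ \ f_0=f=x^4+y^4.$$
In both cases $f_0$ is homogeneous of degree $w$, $I=(f_0,y^e)$, and $f-f_0\in I^2$. The ring ${\cal O}=k[[x,y]]/(f)$ is a curve singularity of type $T_{36}$ or $T_{44}$. It is free of rank $e$ over $k[[y]]$, and ${\cal O}/I{\cal O}=R$. By the rank of an ${\cal O}$-module we mean its rank over $k[[y]]$. We use the following theorem of Dieterich and Kahn, in the form given by Drozd and Greuel.

\begin{thm}[\cite{di1,di2,ka,dg}]\label{cm}
The ring ${\cal O}$ is Cohen--Macaulay tame. That is, for each $r$ there are finitely many affine curves $C$, each with a finitely generated ${\cal O}\otimes k[C]$-module, such that every indecomposable maximal Cohen--Macaulay ${\cal O}$-module of rank at most $r$ is isomorphic to a fibre of one of these modules.
\end{thm}

For a $\Lambda$-module $M$, let $F=P\otimes_kM$ and let $\Omega$ be the kernel of the multiplication $F\to M$. Then $IF\subset\Omega$. Define the graded $R$-module
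$$Z(M)=\Omega/(f_0F+I\Omega).$$

\begin{pro}\label{sep}
Let $M$ and $T$ be $\Lambda$-modules with $\Hom(M,T)=\Hom(T,M)=0$. Assume that $\End(T)=k$ and $\dim\Ext^1_\Lambda(T,T)\geq2$. Then $Z(M)$ and $Z(T)$ are not isomorphic as graded modules.
\end{pro}
\pf Let $P_0=P/(f_0)$. For any $\Lambda$-module $N$ put
$$E(N)=\Ext^2_{P_0}(N,T(-w)).$$
With $F$ and $\Omega$ formed from $N$, the module $\Omega/f_0F$ is a first syzygy of $N$ over $P_0$. The element $y^e$ is regular on it and kills $T$. Hence
$$E(N)=\Ext^1_{P_0}(\Omega/f_0F,T(-w))=\Ext^1_R(Z(N),T(-w)).$$
So it is enough to prove that $E(M)=0$ and $E(T)\neq0$.

The complex $P_0\otimes^{\bf L}_PN$ has homology $N$ in degree $0$ and $N(-w)$ in degree $1$. This gives the change of rings triangle
$$N(-w)[1]\longrightarrow P_0\otimes^{\bf L}_PN\longrightarrow N\stackrel{\eta_N}{\longrightarrow}N(-w)[2].$$
Applying $\Hom(-,T(-w)[2])$ we obtain an exact sequence
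$$\Hom(N,T)\to E(N)\to\Ext^2_P(N,T(-w))\to\Ext^1_{P_0}(N,T)\to\Ext^3_{P_0}(N,T(-w)),$$
whose last map is the Yoneda product with $\eta_N$. Since $w=\deg x+\deg y$, the Koszul resolution identifies $\Ext^2_P(N,T(-w))$ with the space of linear maps $N\to T$ of degree zero, modulo commutators with $x$ and $y$. By the trace pairing, this space is dual to $\Hom(T,N)$.

For $N=M$ the two terms around $E(M)$ vanish, so $E(M)=0$. For $N=T$ we have $\eta_T\in E(T)$. If $E(T)=0$, the last map is zero, and $\Ext^1_{P_0}(T,T)$ is a quotient of the one-dimensional space $\End(T)^*$. This is impossible, since it contains $\Ext^1_\Lambda(T,T)$.
\epf

\begin{pro}\label{casebc}
In cases {\rm(b)} and {\rm(c)}, $\Lambda$ is not strictly wild.
\end{pro}
\pf Suppose that a bimodule $X$ of rank $c$ gives a full embedding. We show that the modules $Z(M)$ then depend on more parameters than Theorem \ref{cm} allows.

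Fix $m\geq2$. Let $\sigma$ act on $k^m$ by ${\rm diag}(1,\dots,m)$, and let $\tau$ act by a matrix whose entries in the positions $(i,i\pm1)$ are all $1$. The other entries of $\tau$ form a point $u\in k^p$, where $p=m^2-2m+2$. The resulting $\Sigma$-modules are simple and pairwise non-isomorphic. Their images $M_u$ have dimension $cm$. By (\ref{euler}), any two distinct ones satisfy the hypotheses of Proposition \ref{sep}. So the graded modules $Z(M_u)$ are pairwise non-isomorphic.

An $R$-module $Z$ has only finitely many $G$-gradings up to isomorphism, since each of them gives a direct summand of the $\Lambda$-module $\Lambda\otimes_RZ$. Therefore
\begin{itemize}
\item[$(*)$] each ungraded $R$-module is isomorphic to $Z(M_u)$ for only finitely many $u$.
\end{itemize}

We have $I^2F\subset I\Omega$. So $Z(M_u)$ is a subquotient of the fixed finite dimensional space $F/I^2F$, cut out by linear maps depending polynomially on $u$. Hence on a dense open set $D\subset k^p$ the modules $Z(M_u)$ form an algebraic family, that is, they are given by a morphism from $D$ to a variety of $R$-module structures.

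Now let $\widehat F$ and $\widehat\Omega$ be the completions at $(x,y)$, and put $Y_u=\widehat\Omega/f\widehat F$. This is a submodule of finite colength of ${\cal O}^{cm}$. So it is a maximal Cohen--Macaulay ${\cal O}$-module of rank $r=ecm$. Since $(f-f_0)F\subset I^2F\subset I\Omega$, we have
$$Y_u/IY_u=\Omega/(fF+I\Omega)=Z(M_u)$$
as ungraded modules.

The module $Y_u$ has at most $r$ indecomposable summands. Reduce the families of Theorem \ref{cm} modulo $I$, stratify the curves so that these families become free over their bases, and take direct sums of at most $r$ of them. We obtain finitely many algebraic families $(N_v)_{v\in W}$ of $R$-modules, each with $\dim W\leq r$, such that every $Z(M_u)$ is isomorphic to some $N_v$.

For each of these families, the set
$$\{(u,v)\in D\times W\mid Z(M_u)\cong N_v\}$$
is constructible. By $(*)$ its projection to $W$ has finite fibres, so its dimension is at most $r$. The projections of these finitely many sets cover $D$. Hence $m^2-2m+2\leq ecm$, which is false for large $m$.
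\epf

Propositions \ref{casea} and \ref{casebc} give the third statement of Theorem \ref{main}, and complete its proof.

\end{document}
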